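\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\mm}[3]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title[The exact modulus in a Lucas-type congruence]
{The exact modulus in the Lucas-type congruence for cyclotomic $\psi$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $0\ls s,t<p$. Sun and Wan proved that, for $a\gs2$, the
normalized cyclotomic $\psi$-coefficients satisfy
\[
\mm{pn+s}{pr+t}{l,p^{a+1}}\equiv(-1)^t\binom st\mm nr{l,p^a}\pmod p .
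\]
For every prime power $p^a>3$ and all $n,s,t$, we determine the largest power of $p$
modulo which this holds for all $l$ and $r$. It differs by at most one factor $p$ from the
corresponding modulus for binomial coefficients, and a digit sum decides whether a factor
is lost. We also show that, with a quotient of binomial coefficients as the multiplier, the
congruence holds modulo $p^{a-1}$, and that this modulus is best possible.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{0,1,2,\ldots\}$, $\Z^+=\{1,2,\ldots\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$.
A binomial coefficient with negative lower index is zero. For a prime $p$, the $p$-adic order
is denoted by $\ord_p$, with $\ord_p(0)=\infty$, and $\sigma_p(m)$ is the sum of the base $p$
digits of $m\in\N$.

For $a\in\Z^+$, $l,n\in\N$ and $r\in\Z$, put
\[
C_{l,p^a}(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p^a)}(-1)^k\binom nk\binom{(k-r)/p^a}l,
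\qquad
w_l(n)=\left\lfloor\frac{n-p^{a-1}-lp^a}{\phi(p^a)}\right\rfloor,
\]
where $\phi$ is Euler's function. Up to the sign $(-1)^n$, the first number is the coefficient
of $T^l$ in $\psi^a(T^n(1+T)^{-r})$. Here $\psi$ is the usual left inverse of the Frobenius
map $T\mapsto(1+T)^p-1$ of $\Z_p[[T]]$. Extending results of Fleck and Weisman \cite{We},
Wan \cite{W} proved that the \emph{normalized cyclotomic $\psi$-coefficient}
\[
\mm nr{l,p^a}=p^{-w_l(n)}C_{l,p^a}(n,r)
\]
is an integer. A Lubin--Tate version of this fact has recently been given by Matsuno \cite{M}.

Lucas' theorem says that $\binom{pn+s}{pk+t}\equiv\binom nk\binom st\pmod p$ for digits
$s,t\in\{0,\ldots,p-1\}$. Sun and Wan \cite[Theorems 1.1, 1.2 and 1.5]{SW1} obtained the
following analogue, together with an evaluation that we shall need.

\setcounter{theorem}{-1}
\begin{theorem}[Sun and Wan]\label{t0}
Let $p$ be a prime, $a\in\Z^+$, $l,n\in\N$, $r\in\Z$ and $s,t\in\{0,\ldots,p-1\}$.

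{\rm(i)} If $a\gs2$, or if $a=1$ and $p-1\nmid n-l-1$, then $p$ divides
\begin{equation}\label{D}
D_l(r):=\mm{pn+s}{pr+t}{l,p^{a+1}}-(-1)^t\binom st\mm nr{l,p^a}.
\end{equation}

{\rm(ii)} If $n=(l+1)p^{a-1}-1+m\phi(p^a)$ with $m\in\Z^+$, then
\[
\mm nr{l,p^a}\equiv(-1)^{m-1}\binom{m-1}l\pmod p .
\]
\end{theorem}

For $l=0$ and $a\gs2$, part (i) is due to Sun and Davis \cite{SD}. The residues of the
normalized coefficients were studied further in \cite{SW2} and \cite{S}. When $s=0$, lower
bounds for $\ord_p(D_l(r))$ are given in \cite[Theorem 3.1]{SD} (for $l=0$ and
$p^{a-1}\mid n$) and in \cite[Theorem 1.4]{SW1} (for $t=0$).

Our aim is to find, for arbitrary $n$, $s$ and $t$, the exact value of
\[
\mu=\min\{\ord_p(D_l(r)):\ l\in\N,\ r\in\Z\}.
\]
The answer involves two invariants of the classical Lucas congruence. Set
\begin{equation}\label{E}
E(k)=(-1)^{pk+t}\binom{pn+s}{pk+t}-(-1)^{k+t}\binom nk\binom st,
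\qquad P(x)=\sum_{k=0}^nE(k)x^k .
\end{equation}
If $P=0$, then all the $D_l(r)$ vanish. Otherwise we let
\[
\kappa=\min_k\ord_p(E(k)),
\]
and we define $d\in\{0,\ldots,n\}$ by requiring that $1$ be a root of multiplicity $n-d$ of
the reduction of $p^{-\kappa}P(x)$ modulo $p$. For odd $p$, the number $p^\kappa$ is the exact
modulus in Lucas' theorem for the given $n,s,t$. Neither $\kappa$ nor $d$ depends on $a$, $l$
or $r$. Here is our main result.

\begin{theorem}\label{t1}
Let $p$ be a prime and $a\in\Z^+$ with $p^a>3$. Let $n\in\N$ and $s,t\in\{0,\ldots,p-1\}$,
and suppose that $P\ne0$. Then
\begin{equation}\label{main}
\mu=\begin{cases}
\kappa+1&\text{if }n<p^{a-1},\\
\kappa-1&\text{if }\sigma_p(m-1)\gs p-1\text{ for some }m\in\Z^+
\text{ with }n-d<p^{a-1}m\ls n,\\
\kappa&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The condition $p^a>3$ holds whenever $a\gs2$, and it cannot be dropped. For $p^a=2$, $n=4$
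and $s=t=0$ we have $P=32x(1+x)^2$ and $\kappa=5$, but $D_0(0)=8$. For $p^a=3$, $n=3$ and
$(s,t)=(2,1)$ we have $P=9x^3-324x^2+324x-9$, $\kappa=2$ and $d=0$, but $\mu=3$.
\end{remark}

Theorem \ref{t1} comes from a result on each individual $l$. We call $l$ \emph{admissible
for $n$} if $w=w_l(n)$ is nonnegative and $p\nmid\binom{w+l}l$. In particular, $0$ is
admissible for every $n\gs p^{a-1}$.

\begin{theorem}\label{t2}
Under the hypotheses of Theorem \ref{t1} we have $d\ls\max\{p-1,2\}$, and
\begin{equation}\label{each}
\min_{r\in\Z}\ord_p(D_l(r))\gs\kappa+w_l(n-d)-w_l(n)\gs\kappa-1
\end{equation}
for every $l\in\N$. If $l$ is admissible for $n-d$, then the first inequality is an equality.
If $p$ is odd and $l$ is not admissible for $n-d$, then the minimum is at least $\kappa$.
\end{theorem}

\begin{remark}
For odd $p$, this decides for every $l$ whether the $\psi$-coefficients inherit the full
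modulus $p^\kappa$. For a single $l$ that is not admissible for $n-d$, we prove only the lower
bounds just stated.
\end{remark}

For most digits, \eqref{main} becomes completely explicit. Let $H_j=\sum_{0<i\ls j}1/i$.

\begin{corollary}\label{c3}
Let $p$ be a prime, $p^a>3$, $n\gs p^{a-1}$ and $s,t\in\{0,\ldots,p-1\}$.

{\rm(i)} Suppose that $t>s$, or that $p$ is odd, $t\ls s$ and
$H_t\not\equiv H_{s-t}\pmod p$. Then
\[
\mu=\begin{cases}
\ord_p(n)&\text{if }p^{a-1}\mid n\text{ and }\sigma_p(n/p^{a-1}-1)\gs p-1,\\
\ord_p(n)+1&\text{otherwise.}
\end{cases}
\]

{\rm(ii)} If $p$ is odd, $t\ls s$ and $H_t\equiv H_{s-t}\not\equiv H_s\pmod p$, then
$\mu=\ord_p(n)+1$.

{\rm(iii)} Suppose that $p$ is odd, $s=t=0$ and $n\gs2$, and that
$\omega=\ord_p\bigl(\binom{2p-1}{p-1}-1\bigr)$ is at most $3$ (that is, $p$ is not a
Wolstenholme prime). Then \eqref{main} holds with $\kappa=\omega+\ord_p(n^2(n-1))$ and $d=2$.
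\end{corollary}

\begin{remark}
Let $p$ be odd. By a theorem of Rowland \cite{R}, the digits not covered by (i) and (ii) are
exactly those for which Lucas' congruence holds modulo $p^2$ for all $n$ and $k$. For these
digits $\kappa\gs\ord_p(n)+2$, and $\kappa$ and $d$ can be computed from $E(0),\ldots,E(p-1)$;
see Lemmas \ref{l22}, \ref{l24} and \ref{l41}. Part (iii) may be compared with the lower bound
in \cite[Theorem 1.4]{SW1} and with the exponent predicted by Sun and Davis (see
\cite[Remark 1.2]{SW1}).
\end{remark}

If one modulus is required for all $n$ at once, then for odd $p$ and $a\gs2$ nothing is lost
and nothing is gained.

\begin{theorem}\label{t4}
Let $p$ be an odd prime, $a\gs2$, $b\in\Z^+$, $l\in\N$ and $s,t\in\{0,\ldots,p-1\}$.
The following are equivalent.

{\rm(i)} $\mm{pn+s}{pr+t}{l,p^{a+1}}\equiv(-1)^t\binom st\mm nr{l,p^a}\pmod{p^b}$ for all
$n\in\N$ and $r\in\Z$.

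{\rm(ii)} $\binom{pn+s}{pk+t}\equiv\binom nk\binom st\pmod{p^b}$ for all $n,k\in\N$.

{\rm(iii)} The congruence in {\rm(ii)} holds for $0\ls k\ls n<p$.
\end{theorem}

In view of Rowland's theorem, (i) holds with $b=2$ if and only if $t\ls s$ and
$H_s\equiv H_t\equiv H_{s-t}\pmod p$. An example is $p=7$ and $(s,t)=(4,2)$.

To reach high powers of $p$ for all digits one has to change the multiplier, as in the
extensions of Lucas' theorem by Davis and Webb \cite{DW} and Granville \cite{G}. Our last
theorem does this for the $\psi$-coefficients.

\begin{theorem}\label{t5}
Let $p$ be a prime, $a,m\in\Z^+$, and $l,n,r,s,t\in\N$ with $r\ls n$ and $s,t<p^m$. Then
\begin{equation}\label{gran}
\mm{p^mn+s}{p^mr+t}{l,p^{a+m}}\equiv
(-1)^{(p-1)r+t}\,\frac{\binom{p^mn+s}{p^mr+t}}{\binom nr}\,\mm nr{l,p^a}\pmod{p^{a-1}},
\end{equation}
where the quotient is a $p$-adic integer. If
$\lfloor n/p^{a-1}\rfloor\not\equiv l+1\pmod{p-1}$, then \eqref{gran} holds modulo $p^a$.

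For every $p$ and $a$, the modulus $p^{a-1}$ cannot be raised in general, even if the
multiplier is replaced by any other $p$-adic number independent of $l$.
\end{theorem}

\begin{remark}
Taking $a=b+1$, we see that modulo $p^b$ all higher levels reduce to the level $p^{b+1}$.
The restriction $0\ls r\ls n$ only serves to write the multiplier as a quotient; see
\eqref{one}. Lemma \ref{l51} continues the congruence to all orders.
\end{remark}

In Section 2 we interpolate $\binom{pn+s}{pk+t}/\binom nk$ by a rational function of $k$ and
estimate its Newton coefficients. Theorems \ref{t1} and \ref{t2} are proved in Section 3,
Corollary \ref{c3} and Theorem \ref{t4} in Section 4, and Theorem \ref{t5} in Section 5.

\section{A Newton expansion}

In this section $p$ is a prime, $n\in\N$ and $s,t\in\{0,\ldots,p-1\}$. We write
$\Delta f(x)=f(x+1)-f(x)$. Let
\[
I=\{u\in\Z:\ -t\ls u\ls pn+s-t,\ p\nmid u\}
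\]
and
\begin{equation}\label{G}
G(x)=\frac{(pn+s)!}{p^nn!}\prod_{u\in I}\frac1{u-px}\times
\begin{cases}1&\text{if }t\ls s,\\ pn-px&\text{if }t>s.\end{cases}
\end{equation}
The first factor is a $p$-adic unit. Hence $G(x)=\sum_{j\gs0}g_j(px)^j$ with $g_j\in\Z_p$,
and $G(0)$ is a unit if $t\ls s$.

\begin{lemma}\label{l21}
For every $k\in\Z$ we have
\[
(-1)^{pk+t}\binom{pn+s}{pk+t}=(-1)^k\binom nkG(k).
\]
\end{lemma}

\begin{proof}
Put $N=pn+s$ and $K=pk+t$. Both sides vanish unless $0\ls K\ls N$. In that case
\[
(-1)^K\binom NK=N!\prod_{\substack{0\ls i\ls N\\ i\ne K}}\frac1{i-K}
=N!\prod_{\substack{-t\ls u\ls N-t\\ u\ne pk}}\frac1{u-pk}.
\]
The numbers $u-pk$ with $p\mid u$ have product $(-1)^kp^nk!(n-k)!$ if $t\ls s$, and
$(-1)^kp^{n-1}k!(n-1-k)!$ if $t>s$. The lemma follows.
\end{proof}

Since $x^i=\sum_jS(i,j)(x)_j$, where the $S(i,j)$ are the Stirling numbers of the second kind,
we have on $\Z_p$ the convergent expansion
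\begin{equation}\label{h}
G(x)-(-1)^t\binom st=\sum_{j\gs0}h_j(x)_j,
\qquad h_j=\sum_{i\gs j}S(i,j)p^ig_i\in p^j\Z_p\quad(j\gs1).
\end{equation}
We set $e_j=h_j(n)_j$. Note that $e_0=E(0)$, and that $e_j=0$ for $j>n$.

\begin{lemma}\label{l22}
We have $P(x)=\sum_{j=0}^ne_j(-x)^j(1-x)^{n-j}$. If $P\ne0$, then
$\kappa=\min_j\ord_p(e_j)$, and $d$ is the largest $j$ with $\ord_p(e_j)=\kappa$. Moreover,
for $a\in\Z^+$, $l\in\N$ and $r\in\Z$,
\begin{equation}\label{exp}
p^{w_l(n)}D_l(r)=\sum_{k\equiv r\ (\mathrm{mod}\ p^a)}E(k)\binom{(k-r)/p^a}l
=\sum_{j=0}^n(-1)^je_jC_{l,p^a}(n-j,r-j).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l21} and the identity $\binom nk(k)_j=(n)_j\binom{n-j}{k-j}$ give
\[
E(k)=(-1)^k\sum_{j=0}^ne_j\binom{n-j}{k-j}.
\]
This proves the formula for $P$ and the second equality in \eqref{exp}. The system is
triangular over $\Z$ with diagonal entries $\pm1$, which gives the assertion on $\kappa$.
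The assertion on $d$ follows because $(-x)^j(1-x)^{n-j}$ has a zero of order exactly $n-j$ at
$1$ modulo $p$. Finally,
\[
\left\lfloor\frac{pn+s-p^a-lp^{a+1}}{\phi(p^{a+1})}\right\rfloor=w_l(n),
\]
so the two terms of \eqref{D} have the same normalization. This gives the first equality in
\eqref{exp}.
\end{proof}

\begin{remark}
The $p$-adic interpolation of such quotients of binomial coefficients is classical, and is
usually done with the $p$-adic gamma function. An expansion of the same kind as \eqref{exp}
occurs in the proof of \cite[Lemma 3.2]{SW1}. For exact results we must compare the later
terms with the dominant one, however divisible that term happens to be. This is the purpose of
the next two lemmas.
\end{remark}

We call the pair $(s,t)$ \emph{complete} if $s=t=0$ or $s=p-1$, and we then put $n'=n$ or
$n'=n+1$ respectively. In this case $I$ consists of the integers prime to $p$ in
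$[-t,pn'-t-1]$. Replacing $x$ by $x+1$ in \eqref{G} amounts to replacing $I$ by $I-p$.
So, for a complete pair,
\begin{equation}\label{fe}
G(x+1)Q_t(px)=G(x)Q_t(px-pn'),\qquad\text{where }
Q_t(y)=\prod_{\substack{t<u\ls t+p\\ u\ne p}}(y+u).
\end{equation}
For $n\gs1$ we put $\theta=\ord_p(n')$ if $(s,t)$ is complete, and $\theta=0$ otherwise.

\begin{lemma}\label{l23}
Let $p$ be odd and $n\gs1$. There is an $i\in\{1,\ldots,p-1\}$ such that
$\ord_p(h_i)\ls p-1+\theta$ and
\[
\ord_p(h_j)\gs\ord_p(h_i)+\frac j{p-1}\quad\text{for all }j\gs p.
\]
If $p\gs5$, then the last inequality also holds for $j=p-1$.
\end{lemma}

\begin{proof}
Put $y=px$ and $\gamma=\min_{j\gs1}\ord_p(p^jg_j)$. We shall prove that
$\gamma\ls p-1+\theta$ and
\begin{equation}\label{tail}
\ord_p(p^jg_j)\gs\gamma+\frac j{p-1}
\end{equation}
for the stated values of $j$. The lemma then follows from \eqref{h}, if we take for $i$ the
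largest index with $\ord_p(p^ig_i)=\gamma$. Since $j-p+2\gs j/(p-1)$ for $j\gs p-1$, there is
nothing more to prove once we know that $\gamma\ls p-2$.

\emph{Case 1: $t>s$.} Here $G$ is $pn-y$ times a unit of $\Z_p[[y]]$. So $g_1$ is a unit and
$\gamma=1\ls p-2$.

\emph{Case 2: $t\ls s$ and $0<s<p-1$.} We have
\[
\frac{G(0)}{G(x)}=\prod_{u\in I}\Bigl(1-\frac yu\Bigr)\equiv
(1-y^{p-1})^n\prod_{\substack{-t\ls u\ls s-t\\ u\ne0}}\Bigl(1-\frac yu\Bigr)
\pmod{p\Z_p[[y]]}.
\]
The coefficient of $y^s$ on the right is a unit. Hence one of $g_1,\ldots,g_s$ is a unit, and
$\gamma\ls s\ls p-2$.

\emph{Case 3: $(s,t)$ is complete.} Bauer's congruence \cite[Theorem 126]{HW} states that the
product of $y-u$ over a reduced residue system modulo $p^{\theta+1}$ is congruent to
$(y^{p-1}-1)^{p^\theta}$ modulo $p^{\theta+1}$. The set $I$ is a union of $n'/p^\theta$ such
systems, so
\[
G(x)\equiv G(0)(1-y^{p-1})^{-n'}\pmod{p^{\theta+1}\Z_p[[y]]}.
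\]
It follows that
\begin{equation}\label{bauer}
\begin{gathered}
\ord_p(g_j)\gs\theta+1\quad\text{if }p-1\nmid j,\\
\ord_p(g_{p-1})=\theta,\qquad \ord_p(g_{m(p-1)})\gs\theta-\ord_p(m)\quad(m\gs1).
\end{gathered}
\end{equation}
In particular $\gamma\ls p-1+\theta$. If $j\gs p$ and $p-1\nmid j$, then
$\ord_p(p^jg_j)-\gamma\gs j-p+2\gs j/(p-1)$. If $j=m(p-1)$ with $m\gs2$, then
$\ord_p(m)\ls m-2$, and so
\[
\ord_p(p^jg_j)-\gamma\gs(m-1)(p-1)-\ord_p(m)\gs m.
\]
This proves \eqref{tail} for $j\gs p$.

It remains to exclude $\gamma=p-1+\theta$ when $p\gs5$. Suppose that this equality holds.
Then, as power series in $x$, both $G(x)$ and $G(x+1)$ are congruent to the unit $G(0)$
modulo $p^\gamma$. By \eqref{fe}, the polynomial $Q_t(px-pn')-Q_t(px)$ lies in
$p^\gamma\Z[x]$. Hence, for $k\in\{p-4,p-3\}$, the coefficient of $y^{k-1}$ in
$Q_t(y-pn')-Q_t(y)$ is divisible by $p^{\theta+3}$.

Write $Q_t(y)=\sum_kb_ky^k$. As $Q_t(y)\equiv y^{p-1}-1\pmod p$, the numbers
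$b_1,\ldots,b_{p-2}$ are multiples of $p$. So the coefficient in question is congruent to
\[
-kb_kpn'+\binom{k+1}2b_{k+1}(pn')^2\equiv-kb_kpn'\pmod{p^{\theta+3}}.
\]
Thus $p^2$ divides $b_{p-3}$ and $b_{p-4}$. Since also $p\mid b_{p-2}$, Newton's identities
show that $p^2$ divides the sum of the squares and the sum of the cubes of the roots of $Q_t$.
Adding the term $u=p$ changes neither sum modulo $p^2$. With $z=t+(p+1)/2$ we have
\[
\sum_{u=t+1}^{t+p}u^2=p\Bigl(z^2+\frac{p^2-1}{12}\Bigr),\qquad
\sum_{u=t+1}^{t+p}u^3=pz\Bigl(z^2+\frac{p^2-1}4\Bigr).
\]
Therefore $12z^2\equiv1$ and $z(4z^2-1)\equiv0\pmod p$. These give $3\equiv1\pmod p$, a
contradiction.
\end{proof}

\begin{lemma}\label{l24}
Suppose that $p^a>3$ and $P\ne0$. Then $d\ls\max\{p-1,2\}\ls\phi(p^a)$, and
\begin{equation}\label{key}
\ord_p(e_j)-\kappa\gs\frac j{\phi(p^a)}\quad\text{for all }j>d,
\end{equation}
with strict inequality if $d=0$. Consequently
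\begin{equation}\label{key2}
\ord_p(e_j)-\kappa>\frac{j-d}{\phi(p^a)}\quad\text{for all }j>d.
\end{equation}
\end{lemma}

\begin{proof}
As $P\ne0$ we have $n\gs1$. By Lemma \ref{l22}, $\ord_p(e_j)\gs\kappa+1$ for $j>d$.

Let $p$ be odd, and take $i$ from Lemma \ref{l23}. For $j\gs p$ the number $(n)_j$ is a
multiple of $(n)_i$, so
\[
\ord_p(e_j)\gs\ord_p(e_i)+\frac j{p-1}.
\]
This shows that $d\ls p-1$ and proves \eqref{key} for $j\gs p$. The inequality is strict if
$d=0$, because then $\ord_p(e_i)>\kappa$. For $d<j\ls p-1$ we have $j/\phi(p^a)\ls1$, with
equality only if $a=1$ and $j=p-1$. In that case $p\gs5$, and if $d=0$ then Lemma \ref{l23}
gives $\ord_p(e_{p-1})\gs\ord_p(e_i)+1\gs\kappa+2$.

Now let $p=2$, so that $\phi(p^a)\gs2$. We claim that
\begin{equation}\label{two}
\ord_2(h_1)=1+\theta,\qquad \ord_2(h_j)\gs j+\theta-\ord_2(j)\quad(j\gs1).
\end{equation}
If $t>s$, this is clear from \eqref{h}, as $g_1$ is a unit and $\theta=0$. Otherwise $(s,t)$
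is complete and $Q_t(y)=y+2t+1$. Induction on $j$, using \eqref{fe}, gives
\[
\Delta^jG(x)=G(x)\prod_{i=0}^{j-1}\frac{-n'-i}{x+t+i+1/2}.
\]
So $h_j=\Delta^jG(0)/j!$ has order $j+\ord_2\binom{-n'}j$ for $j\gs1$, and \eqref{two} follows.

Since $(j-1)!$ divides $(n-1)_{j-1}$, we obtain for $j\gs3$
\[
\ord_2(e_j)-\ord_2(e_1)\gs j-1-\ord_2(j)+\ord_2((j-1)!)\gs j-\ord_2(j)\gs\frac j2.
\]
As before, this yields $d\ls2$ and all the required inequalities, except for strictness when
$d=0$ and $j=2$. Suppose then that $d=0$. Since $e_0=-2nt$, we have $t=1$ and
\[
1+\ord_2(n)=\kappa<\ord_2(e_1)=1+\theta+\ord_2(n).
\]
So $\theta>0$, which forces $s=1$ and $n$ odd. Then $\kappa=1$ and
$\ord_2(e_2)\gs2+\ord_2(n-1)\gs\kappa+2$, as required.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

The residues modulo $p$ of the normalized coefficients are studied in detail in
\cite[Section 5]{S}. We need only the following vanishing statement, which we prove directly.

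\begin{lemma}\label{l31}
Let $p$ be an odd prime, $a\in\Z^+$ and $l,n\in\N$, and suppose that $l$ is not admissible
for $n$. If $a=1$ or $\lfloor n/p^{a-1}\rfloor\equiv l\pmod{p-1}$, then $p$ divides
$\mm nr{l,p^a}$ for all $r\in\Z$.
\end{lemma}

\begin{proof}
Put $w=w_l(n)$. The assertion is clear if $w<0$, so let $w\gs0$ and $p\mid\binom{w+l}l$.
If $a\gs2$, repeated use of Theorem \ref{t0}(i) shows that $\mm nr{l,p^a}$ is congruent modulo
$p$ to a multiple of $\mm{\lfloor n/p^{a-1}\rfloor}{\lfloor r/p^{a-1}\rfloor}{l,p}$. The last
step is allowed because $\lfloor n/p^{a-1}\rfloor-l-1\equiv-1\not\equiv0\pmod{p-1}$. The value
of $w$ is the same at each step. We may therefore assume that $a=1$.

We use downward induction on $n$, keeping $w$ fixed. The largest $n$ with $w_l(n)=w$ is
$l+(w+l+1)(p-1)$, and Theorem \ref{t0}(ii) applies to it. Now let $w_l(n+1)=w_l(n)=w$, so that
$n\not\equiv l\pmod{p-1}$, and assume the assertion for $n+1$.

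For $i\in\N$ define $f_i:\Z\to\Z$ by $f_i(k)=\binom{k/p}i$ if $p\mid k$, and $f_i(k)=0$
otherwise. Then $C_{l,p}(n,r)=(-1)^n\Delta^nf_l(-r)$. We work modulo $p^{w+1}$. By the
induction hypothesis $\Delta^{n+1}f_l\equiv0$, so $\Delta^nf_l$ is congruent to a constant
$\beta$. As $f_{i-1}(k)=f_i(k+p)-f_i(k)$, we have $\Delta^nf_i\equiv0$ for $i<l$.

Let $c>0$ be a primitive root modulo $p$, and put $F(k)=f_l(ck)$. Newton's formula gives
$F(k)\equiv\sum_{i\ls n}\Delta^if_l(0)\binom{ck}i$ for $k\in\N$, whence
$\Delta^nF(0)\equiv c^n\beta$. On the other hand, $F-c^lf_l$ is an integral linear combination
of the $f_i$ with $i<l$, whence $\Delta^nF(0)\equiv c^l\beta$. Since $p\nmid c^n-c^l$, we
conclude that $\beta\equiv0\pmod{p^{w+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\phi=\phi(p^a)$ and $w=w_l(n-d)$. The bound on $d$ is in Lemma \ref{l24}, and
$d\ls\phi$ gives the second inequality in \eqref{each}.

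By Wan's theorem, the $j$th term of the last sum in \eqref{exp} has order at least
$\ord_p(e_j)+w_l(n-j)$. For $j\ls d$ this is at least $\kappa+w$. For $j>d$ the same is true,
because \eqref{key2} gives
\[
\ord_p(e_j)-\kappa\gs\lceil(j-d)/\phi\rceil\gs w-w_l(n-j).
\]
This proves \eqref{each}.

Suppose that $l$ is admissible for $n-d$. The largest integer $n^*$ with $w_l(n^*)=w$ is
\[
n^*=(l+1)p^{a-1}-1+(w+l+1)\phi .
\]
For all $N\in\N$ we have $C_{l,p^a}(N,r)-C_{l,p^a}(N,r-1)=C_{l,p^a}(N+1,r)$. Applying the
backward difference in $r$ to \eqref{exp} exactly $n^*-n+d$ times, we find that
\[
\sum_{j=0}^n(-1)^je_jC_{l,p^a}(n^*+d-j,r-j)
\]
is an integral linear combination of the numbers $p^{w_l(n)}D_l(r')$ with $r'\in\Z$. By
Theorem \ref{t0}(ii), the term $j=d$ has order exactly $\kappa+w$. The terms with $j<d$ have
larger order, since $w_l(n^*+d-j)>w$. A term with $j>d$ has order at least
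$\ord_p(e_j)+w-\lfloor(j-d)/\phi\rfloor$, which exceeds $\kappa+w$ by \eqref{key2}. So the sum
has order $\kappa+w$, and the first inequality in \eqref{each} is an equality.

Finally, suppose that $p$ is odd and that $l$ is not admissible for $n-d$. We show that each
term of the last sum in \eqref{exp} has order at least $\kappa+w_l(n)$. For $j>d$ this follows
from \eqref{key}, as $w_l(n)-w_l(n-j)\ls\lceil j/\phi\rceil$. It is clear if $j\ls d$ and
$w_l(n-j)=w_l(n)$.

In the remaining case $j\ls d$ and $w_l(n-j)=w=w_l(n)-1$, so $l$ is not admissible for $n-j$.
The integer $m=1+lp+(w+1)(p-1)$ satisfies $n-j<p^{a-1}m\ls n$. If $a\gs2$, then
$j\ls p-1<p^{a-1}$, and hence
\[
\lfloor(n-j)/p^{a-1}\rfloor=m-1\equiv l\pmod{p-1}.
\]
Thus Lemma \ref{l31} applies, and $C_{l,p^a}(n-j,r-j)$ has order at least $w+1=w_l(n)$.
\end{proof}

The digit condition in the next lemma is familiar from Carlitz's work \cite{C} on power sums
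of polynomials over a finite field.

\begin{lemma}\label{l32}
Let $p$ be a prime and $M\in\N$. Then $\sigma_p(M)\gs p-1$ if and only if there are
$l,w\in\N$ with
\[
M=lp+(w+1)(p-1)\quad\text{and}\quad p\nmid\binom{w+l}l.
\]
\end{lemma}

\begin{proof}
The equation can be written as $M+w=p(l+w)+p-1$. The second condition says that $l$ and $w$
add without carries in base $p$. If both hold, then
\[
\sigma_p(M)+\sigma_p(w)\gs\sigma_p(M+w)=\sigma_p(l)+\sigma_p(w)+p-1,
\]
and so $\sigma_p(M)\gs p-1$.

Conversely, let $M_0,M_1,\ldots$ be the digits of $M$, and assume that their sum is at least
$p-1$. Put $u_i=\max\{0,\,p-1-M_0-\cdots-M_i\}$, which is zero for large $i$, and
$v_i=\max\{M_{i+1},u_i\}$. Then $0\ls u_i\ls v_i\ls p-1$, $M_0+u_0=p-1$ and
$M_{i+1}+u_{i+1}=v_i$. So we may take $w=\sum_iu_ip^i$ and $l=\sum_i(v_i-u_i)p^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
First let $n<p^a$. By \eqref{exp}, $\ord_p(D_l(r))\gs\kappa-w_l(n)\gs\kappa-w_0(n)$, and
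$D_0(k)=p^{-w_0(n)}E(k)$ for $0\ls k\ls n$. Hence $\mu=\kappa-w_0(n)$. This is $\kappa+1$ if
$n<p^{a-1}$, and $\kappa$ otherwise. The second case of \eqref{main} cannot occur here, since
$p^{a-1}m\ls n$ forces $m<p$.

Now let $n\gs p^a$. Then $n-d\gs p^{a-1}$, so $0$ is admissible for $n-d$. By Theorem
\ref{t2}, $\mu$ is $\kappa-1$ or $\kappa$.

Suppose that there is an $m$ as in \eqref{main}. Choose $l$ and $w$ by Lemma \ref{l32} with
$M=m-1$. Then
\begin{equation}\label{m}
p^{a-1}m=p^{a-1}+lp^a+(w+1)\phi(p^a).
\end{equation}
As $n-d<p^{a-1}m\ls n$ and $d\ls\phi(p^a)$, we get $w_l(n-d)=w$ and $w_l(n)=w+1$. So $l$ is
admissible for $n-d$, and Theorem \ref{t2} gives $\mu=\kappa-1$.

Conversely, suppose that $\ord_p(D_l(r))=\kappa-1$ for some $l$ and $r$. Put $w=w_l(n-d)$ and
define $m$ by \eqref{m}. By \eqref{each} we have $w_l(n)=w+1$, so $n-d<p^{a-1}m\ls n$. In
particular $m\gs2$, which gives $\sigma_p(m-1)\gs p-1$ if $p=2$. If $p$ is odd, then $l$ is
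admissible for $n-d$ by Theorem \ref{t2}, and $\sigma_p(m-1)\gs p-1$ by Lemma \ref{l32}.
\end{proof}

\section{Proofs of Corollary \ref{c3} and Theorem \ref{t4}}

The harmonic numbers enter the next lemma in the same way as in Rowland's congruence modulo
$p^2$ in \cite{R}.

\begin{lemma}\label{l41}
Let $n\gs1$ and $\nu=\ord_p(n)$. For digits as in Corollary \ref{c3}{\rm(i)} we have
$(\kappa,d)=(\nu+1,1)$. For digits as in Corollary \ref{c3}{\rm(ii)} we have
$(\kappa,d)=(\nu+1,0)$. If $p$ is odd, then for all other digits $p^{\nu+2}$ divides $P$.
\end{lemma}

\begin{proof}
By \eqref{h}, $e_1\equiv png_1\pmod{p^{\nu+2}}$, and $p^{\nu+2}\mid e_j$ for $j\gs2$. Also
\[
e_0=(-1)^t\left(\binom{pn+s}t-\binom st\right)\in pn\Z_p,
\]
since $t<p$. If $t>s$, then $g_1$ is a unit. If $p$ is odd and $t\ls s$, then
\[
\frac{g_1}{G(0)}=\sum_{u\in I}\frac1u\equiv H_{s-t}-H_t\pmod p
\]
and
\[
\frac{(-1)^te_0}{\binom st}=\prod_{s-t<i\ls s}\Bigl(1+\frac{pn}i\Bigr)-1
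\equiv pn(H_s-H_{s-t})\pmod{p^{\nu+2}}.
\]
Now apply Lemma \ref{l22}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Parts (i) and (ii) follow from Lemma \ref{l41} and Theorem \ref{t1}.

For (iii), put $\rho=\ord_p(n^2(n-1))$. By \eqref{bauer} and \eqref{h}, we have
$\ord_p(h_j)\gs\ord_p(n)+4$ for $j\gs3$. So $\ord_p(e_j)\gs\rho+4$ for $j\gs3$. Moreover
$e_0=0$ and
\[
e_1=-E(1)=n\left(\binom{pn-1}{p-1}-1\right),\qquad
\binom{pn-1}{p-1}=\prod_{u=1}^{(p-1)/2}\Bigl(1+\frac{p^2n(n-1)}{u(p-u)}\Bigr).
\]
Hence $e_1\equiv p^2n^2(n-1)\tau\pmod{p^{\rho+4}}$, where
$\tau=\sum_{u=1}^{(p-1)/2}1/(u(p-u))$. The case $n=2$ shows that $\ord_p(p^2\tau)=\omega$, as
$\omega\ls3$. So $\ord_p(e_1)=\omega+\rho$. Finally $\sum_je_j=(-1)^nE(n)=0$, so $e_2$ has the
same order as $e_1$. Thus $\kappa=\omega+\rho$ and $d=2$.
\end{proof}

\begin{lemma}\label{l42}
Let $p$ be an odd prime, $b\in\Z^+$, $N\in\N$ and $s,t\in\{0,\ldots,p-1\}$. Suppose that
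$\binom{pn+s}{pk+t}\equiv\binom nk\binom st\pmod{p^b}$ whenever $pN\ls n<pN+p$ and
$0\ls k\ls n$. Then
\begin{equation}\label{quot}
\binom{pn+s}{pk+t}\bigg/\binom nk\equiv\binom st\pmod{p^b}\quad\text{for all }n\gs k\gs0.
\end{equation}
\end{lemma}

\begin{proof}
If $t>s$, then Lemma \ref{l41} with $n=pN+1$ gives $b=1$, and \eqref{quot} follows from
\eqref{G} and Lemma \ref{l21}. So let $t\ls s$.

We first show that $b\ls p-1$. If $s=t=0$, take $n=pN+p-1$. With $i$ as in Lemma \ref{l23},
the number $(n)_i$ is a unit and $\theta=0$, so $b\ls\kappa\ls\ord_p(e_i)\ls p-1$. Otherwise
take $k=0$ and $u=t$ if $t>0$, and take $k=n$ and $u=s$ if $t=0$. Then $\binom{pn+s}u$ is
constant modulo $p^b$ for $p$ consecutive values of $n$. Its $u$th difference with respect to
$n$ is $p^u$, so $b\ls u\ls p-1$.

For $x,y\in\N$ let $U(x,y)=\binom{p(x+y)+s}{px+t}/\binom{x+y}x$. This is a $p$-adic unit, and
\[
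\frac{U(x+1,y)}{U(x,y)}=\frac{Q_s(px+py)}{Q_t(px)},\qquad
\frac{U(x,y+1)}{U(x,y)}=\frac{Q_s(px+py)}{Q_{s-t}(py)},
\]
where the polynomials $Q$ are defined as in \eqref{fe}. If $i,j\in\N$ and $i+j\ls p-1$, then
$p\nmid\binom{pN+i+j}i$, so the hypothesis gives $U(i,pN+j)\equiv\binom st\pmod{p^b}$.
Therefore the polynomials
\[
Q_s(px+py)-Q_t(px)\quad\text{and}\quad Q_s(px+py)-Q_{s-t}(py)
\]
vanish modulo $p^b$ at the points $(i,pN+j)$ with $i+j\ls p-2$. Modulo $p^b$ they have total
degree at most $b-1\ls p-2$. By Newton's interpolation formula in two variables, they vanish
modulo $p^b$ on all of $\Z^2$. So $U$ is constant modulo $p^b$ on $\N^2$, and
$U(0,0)=\binom st$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Clearly \eqref{quot} implies (ii), and (ii) implies (iii). By Lemma \ref{l42} with $N=0$,
(iii) implies \eqref{quot}. It remains to show that (i) is equivalent to \eqref{quot}.

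Assume \eqref{quot}, and fix $n$ with $P\ne0$. Then $G(k)\equiv(-1)^t\binom st\pmod{p^b}$ for
$0\ls k\ls n$. The number $d!\,h_d$ is the $d$th difference at $0$ of
$G(x)-(-1)^t\binom st$, and $d\ls\min\{n,p-1\}$. Hence $p^b\mid h_d$, and
$\kappa\gs b+\ord_p((n)_d)$. If $w_l(n-d)<w_l(n)$, then one of $n,n-1,\ldots,n-d+1$ is
divisible by $p^{a-1}$, so $\kappa\gs b+1$. In either case \eqref{each} gives (i).

Assume (i), and let $N=(l+1)p^{a-1}-1$. Suppose that $pN\ls n<pN+p$ and $P\ne0$. Since
$d\ls p-1$ and $\phi(p^a)\gs2p$, we have $w_l(n-d)=w_l(n)=0$. So $l$ is admissible for $n-d$,
and Theorem \ref{t2} gives $\kappa\gs b$. Now \eqref{quot} follows from Lemma \ref{l42}.
\end{proof}

\section{Proof of Theorem \ref{t5}}

\begin{lemma}\label{l51}
Let $p$ be a prime, $a\in\Z^+$, $l,n\in\N$, $r\in\Z$ and $s,t\in\{0,\ldots,p-1\}$, and let $G$
be given by \eqref{G}. Then, $p$-adically,
\[
\mm{pn+s}{pr+t}{l,p^{a+1}}=\sum_{i=0}^\infty\lambda_i\mm nr{l+i,p^a},
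\]
where
\[
\lambda_i=p^{w_{l+i}(n)-w_l(n)}\binom{l+i}i\sum_{j=0}^i(-1)^{i-j}\binom ijG(r+(l+j)p^a).
\]
Moreover,
\begin{equation}\label{lam}
\ord_p(\lambda_i)\gs(a+1)i+w_{l+i}(n)-w_l(n)\gs ai-\left\lceil\frac i{p-1}\right\rceil .
\end{equation}
\end{lemma}

\begin{proof}
The function $G(r+(l+z)p^a)$ of $z$ belongs to $\Z_p[[p^{a+1}z]]$. As in \eqref{h}, it equals
$\sum_ic_i(z)_i$ on $\Z_p$, with $\ord_p(c_i)\gs(a+1)i$. The inner sum in the definition of
$\lambda_i$ is $i!\,c_i$. For $k=r+p^az$ with $z\in\Z$, we obtain
\[
G(k)\binom zl=\sum_{i\gs0}c_i(z-l)_i\binom zl=\sum_{i\gs0}i!\,c_i\binom{l+i}i\binom z{l+i}.
\]
Multiply by $p^{-w_l(n)}(-1)^k\binom nk$ and sum over $z$. Lemma \ref{l21} then gives the
identity. The estimate \eqref{lam} follows because $w_l(n)-w_{l+i}(n)\ls\lceil ip/(p-1)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
In Lemma \ref{l51} we have $\lambda_0=G(r+lp^a)\equiv G(r)\pmod{p^{a+1}}$ and
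$\ord_p(\lambda_i)\gs(a-1)i$. By Wan's theorem, it follows that
\begin{equation}\label{one}
\mm{pn+s}{pr+t}{l,p^{a+1}}\equiv G(r)\mm nr{l,p^a}\pmod{p^{a-1}}
\end{equation}
for all $r\in\Z$ and $s,t\in\{0,\ldots,p-1\}$.

Note that
\[
w_l(n)=\left\lfloor\frac{\lfloor n/p^{a-1}\rfloor-l-1}{p-1}\right\rfloor-l.
\]
So if $\lfloor n/p^{a-1}\rfloor\not\equiv l+1\pmod{p-1}$, then $p$ is odd and
$w_l(n)-w_{l+1}(n)=1$. In that case \eqref{lam} gives $\ord_p(\lambda_1)\gs a$, and
$\ord_p(\lambda_i)\gs ai-\lceil i/2\rceil\gs a$ for $i\gs2$. Thus \eqref{one} holds modulo $p^a$.

Now remove the last $m$ digits of $p^mn+s$ and $p^mr+t$ one at a time, using \eqref{one} with
$a+m-1,\ldots,a+1,a$ in place of $a$. Every step but the last is valid modulo $p^a$. The
product $\Lambda$ of the $m$ multipliers lies in $\Z_p$, and Lemma \ref{l21} gives
\[
(-1)^{p^mr+t}\binom{p^mn+s}{p^mr+t}=\Lambda\,(-1)^r\binom nr .
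\]
This proves \eqref{gran} and its refinement modulo $p^a$.

For the last assertion, put $q=p^a$ and take $m=1$, $n=2q-1$, $r=s=0$ and $t=1$. Then
$w_0(n)=2$ and $w_1(n)=0$, and $A=(-1)^q\binom{2q-1}q$ is a unit by Lucas' theorem. By Lemma
\ref{l21},
\begin{align*}
\mm n0{1,q}&=A, & \mm{pn}1{1,pq}&=AG(q),\\
\mm n0{0,q}&=\frac{1+A}{p^2}, & \mm{pn}1{0,pq}&=\frac{G(0)+AG(q)}{p^2}.
\end{align*}
Since $t>s$, the coefficient $g_1$ is a unit, so $\ord_p(G(q)-G(0))=a+1$. A multiplier
$\lambda$ that works modulo $p^a$ for $l=1$ must satisfy
$\lambda\equiv G(q)\equiv G(0)\pmod{p^a}$. But then
\[
\mm{pn}1{0,pq}-\lambda\mm n0{0,q}\equiv\frac{A(G(q)-G(0))}{p^2}\not\equiv0\pmod{p^a},
\]
so it fails for $l=0$.
\end{proof}

\end{document}
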